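# A pure Hellmann and Feynman measure whose variance does not grow with the projection time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In diffusion Monte Carlo an observable that does not commute with the Hamiltonian is usually measured either with a bias due to the trial wave function, or by forward walking, whose variance grows with the projection time. We construct a Hellmann and Feynman measure with neither defect. It converges to the pure average whatever the quality of the trial and auxiliary functions, and it reaches an error $\varepsilon$ with work $O(\varepsilon^{-2})$. It consists of the variational zero-variance zero-bias estimator plus a correction whose variance is of fourth order in the errors of the two functions. Non-local observables are included. We prove the hypotheses for the fixed-node spin one-half Fermion fluid that interpolates between the ideal gas and Jellium.

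---

A computer experiment on a quantum fluid is judged by the systematic error of its estimators, the *bias*, and by the work needed to bring the statistical error down to a prescribed $\varepsilon$. Let $\Psi$ be the trial wave function and $\phi_0$ the ground state of the Hamiltonian $H$, both normalized. We write $\langle\dots\rangle_v$ for the average over the variational Monte Carlo distribution $\Psi^2$, and $\langle\dots\rangle_f$ for the average over the diffusion Monte Carlo distribution $f\propto\phi_0\Psi$. We want the *pure* average $o=\langle\phi_0|O|\phi_0\rangle$ of an observable $O$.

Three errors are left aside: the finite size error, the time step error, and the error of the nodes. For Fermions $\phi_0$ is thus the fixed-node ground state. We also treat points drawn from $\Psi^2$ as independent.

One group of methods uses only equal-time averages. The *mixed* measure $\langle O_L\rangle_f$, with $O_L=O\Psi/\Psi$, has a bias of first order in $\phi_0-\Psi$, and extrapolation reduces it to second order. Assaraf and Caffarel [1] used the Hellmann and Feynman (HF) theorem and an *auxiliary* function to make both bias and variance of second order. Toulouse *et al.* [2] applied this to pair densities. Fantoni [3] proposed a variant for the diffusion experiment, found that its variance increased, and asked how the variance depends on the auxiliary function.

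A second group removes the bias by projecting over a long imaginary time. It includes forward walking [4–6], HF operator sampling [7,8], and the recent auxiliary walking for density matrices [9]. Here the noise grows with the projection time, a difficulty left open in Ref. [7]. The growth can be avoided by other means, each at a price. Reptation [10] can average along its path, but the bare estimator has no zero-variance property. Backward smoothing [11] needs the transition density between walkers. Coupling methods [12] need walks that meet.

In this communication we remove the bias, keep the zero-variance property and eliminate the growth, using ordinary branching walks only. We borrow independent walks launched from a variational point [5], the products of sub-averages of Lüscher and Weisz [13], and multilevel sample allocation [14,15]. The new step is to write the whole bias of the estimator of Ref. [1] as a series of scalar products in which *both* factors decay with the projection time.

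Let $H=-\frac12\nabla^2+V$ act on a connected domain on which $\Psi>0$. For Fermions this is a nodal pocket with Dirichlet conditions, and functions are extended to the other pockets by permutation symmetry [16]. Put $(g,h)=\langle gh\rangle_v$, with norm $\|g\|$. Operators act on functions through $\Psi$, so that $Og$ means $\Psi^{-1}O(\Psi g)$ and $O1=O_L$. Fix a reference energy $E$ and a reference value $c$, and set
$$A=H-E,\qquad e=A1=E_L-E,\qquad \tilde O=O-c,$$
where $E_L$ is the local energy.

Differentiating the eigenvalue equation of $H+\lambda O$ at $\lambda=0$ gives $(H-E_0)\phi_0'+(O-o)\phi_0=0$, with $E_0$ the ground state energy. The auxiliary function $Q\Psi$ is a guess for $\phi_0'$. We take $Q$ bounded, with $\Psi$ and $Q\Psi$ in the domain of $H$. The residual of the guess is
$$\rho=\tilde O1+AQ. \tag{1}$$
With $Z=\langle\phi_0|\Psi\rangle^2$ and $w=\sqrt Z\,\phi_0/\Psi$ one has
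$$(w,g)=Z\langle g\rangle_f,\quad (w,w)=Z,\quad (w,Ow)=Zo,\quad (w,AQ)=(E_0-E)Z\langle Q\rangle_f. \tag{2}$$

The estimator of Ref. [1] is $c+\rho+Qe$. That of Ref. [3] is $c+\rho$ at $E=E_0$. By Eq. (2), the latter has exactly the mixed average $\langle O_L\rangle_f$. An auxiliary function in the domain of $H$ therefore adds no bias to it and removes none. Its variance per sample is $\langle[A(Q-Q_f)]^2\rangle_f$, where $Q_f$ solves $AQ_f=\langle O_L\rangle_f-O_L$.

To go further we use branching walks. During a *block* of duration $\tau$, a walker starting at $R$ follows $dX=\nabla\ln\Psi\,dt+dB$, with $B$ a Brownian motion. It collects the weight $W=\exp(-\int_0^\tau e\,dt)$. It is then replaced by $\nu=\lfloor W+U\rfloor$ copies, with $U$ uniform in $[0,1]$. Its descendants form a *family*, and there is no population control. The operator
$$Pg(R)=\mathbb E_R[Wg(X_\tau)]=e^{-\tau A}g(R)$$
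is symmetric. Its top eigenvalue is $z=e^{\tau(E-E_0)}$, with projector $\Pi g=w\langle g\rangle_f$. We assume that, for some $\kappa\ge1$ and $0<\theta<1$,
$$\|(P/z)^m-\Pi\|_\infty\le\kappa\theta^m\quad(m\ge0), \tag{H1}$$
$$\sup_R\mathbb E_RW^2\le\kappa. \tag{H2}$$
Since the operators are symmetric, duality and interpolation give (H1) in the norm $\|\cdot\|$ as well. Below, $C$ denotes constants depending only on $\kappa$ and $\theta$.

The observable is any symmetric operator that can be applied by a weighted move. This means that from $R$ one can draw $(R',\omega)$ with
$$\mathbb E_R[\omega g(R')]=\tilde Og(R),\qquad s^2=\langle\mathbb E_R\omega^2\rangle_v<\infty .$$
For a local observable $R'=R$ and $\omega=O(R)-c$. For the one-body density matrix at separation $\mathbf r$, one displaces a random particle by $\pm\mathbf r$ and takes $\omega=\Psi(R')/\Psi(R)$, including the term $-c$ by a coin toss. Then $s$ is finite even when $\Psi$ has nodes.

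The quality of the two functions is measured by
$$\delta^2=\sup_R\mathbb E_R(1-W)^2,\qquad \delta'=\|\rho\|+s\delta+|o-c|,\qquad \sigma^2=\mathrm{Var}_v(\rho+Qe). \tag{3}$$
All three vanish when $\Psi$, $Q$, $E$ and $c$ are exact, and $\sigma^2$ is the variational variance of the estimator of Ref. [1].

Let every walker of generation $j$ of a family draw an independent *score* $\xi$. Its mean $\bar\xi$ and second moment $q$ depend on the position of the walker. Call $T_j[\xi]$ the sum of the scores.

**Lemma.** *Let $P_2g=\mathbb E_R[W^2g(X_\tau)]$. Then $\mathbb E_RT_j=P^j\bar\xi$ and*
$$\mathbb E_RT_j^2\le P^jq+\sum_{i=0}^{j-1}P^iP_2\big[(P^{j-1-i}\bar\xi)^2\big]. \tag{4}$$
*If $z^i\le C$ for $i\le j$, then*
$$\sup_R\mathbb E_RT_j^2\le C(j+1)\sup q,\qquad \langle\mathbb E_RT_j^2\rangle_v\le C(j+1)\langle q\rangle_v. \tag{5}$$

*Proof.* Given the first block, $\nu$ has mean $W$, and $\nu(\nu-1)$ has mean at most $W^2$. The $\nu$ subfamilies are independent. This gives the mean, and
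$$\mathbb E\,T_j^2\le P\,\mathbb E\,T_{j-1}^2+P_2[(P^{j-1}\bar\xi)^2].$$
Iteration gives Eq. (4). The walk is reversible, so $P_2$ is symmetric like $P$. The operators $P^i$ and $P_2$ are bounded by $C$ on $L^\infty$, hence also on $L^1(\Psi^2)$ and $L^2(\Psi^2)$. Together with $\bar\xi^2\le q$ this gives Eq. (5). ∎

The difficulty with forward walking can now be seen. That method weights a point by its number of descendants $T_m[1]$. Take $E=E_0$ and let $\Gamma(g)=\mathrm{Var}_R[\nu g(X_\tau)]$. The same conditioning and (H1) give
$$\mathrm{Var}_R\,T_m[1]=\sum_{i<m}P^i\,\Gamma(P^{m-1-i}1)=m\,w\,\langle\Gamma(w)\rangle_f+O(1).$$
The slope is positive unless $\Psi=\phi_0$. Indeed, $\Gamma(w)=0$ would force $w$ to take countably many values, so that $\nabla w=0$ almost everywhere. A bias decaying exponentially in $m$ requires $m$ of order $\ln(1/\varepsilon)$. Hence one needs of order $\varepsilon^{-2}\ln(1/\varepsilon)$ independent starting points.

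We replace the approximate projector $P^m$ by
$$\pi_m=P^m[1+m(1-P)],\qquad \pi_{m+1}-\pi_m=-(m+1)(1-P)^2P^m. \tag{6}$$
The increment has a *double* zero at $P=1$. Put $y_m=\pi_m1-1$, so that $y_0=0$, and define
$$X_m=\langle\rho+Qe\rangle_v+2(y_m,\rho)+(y_m,\tilde Oy_m).$$
Inserting Eq. (1) and using $(1,AQ)=\langle Qe\rangle_v$, we find
$$X_m=(\pi_m1,\tilde O\pi_m1)+2(\pi_m1,AQ). \tag{7}$$
Thus $c+X_0$ is the variational measure of Ref. [1]. At $E=E_0$, Eq. (2) shows that $X_m\to Z(o-c)$ for every $Q$.

With $G_m=2\rho+\tilde O(y_m+y_{m+1})$ we have $X_{m+1}-X_m=(y_{m+1}-y_m,G_m)$. We now use the symmetry of $P$ to give each side one factor $1-P$ and half of the projection. For $k=\lfloor m/2\rfloor$ and $j=\lceil m/2\rceil$,
$$X_{m+1}-X_m=-(m+1)(a_k,b_m),\qquad a_k=P^k(1-P)1,\qquad b_m=P^j(1-P)G_m. \tag{8}$$

Since $y_m=ma_m-\sum_{i<m}a_i$, all these functions have unbiased estimators at a point $R$:
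$$\begin{aligned}
\hat a_k&=T_k[1-W], &\qquad \hat y_m&=m\hat a_m-\sum_{i<m}\hat a_i,\\
\hat G_m&=2\rho(R)+\omega\,(\hat y_m+\hat y_{m+1})(R'), &\qquad \hat b_m&=T_j[\hat G_m]-T_{j+1}[\hat G_m].
\end{aligned} \tag{9}$$
The score $1-W$ is taken from one further block, and every occurrence of a symbol uses fresh families.

Both $a_k$ and $b_m$ are small for large $m$. If each is averaged over $K$ copies, their product has variance of order $K^{-2}$ until the noise falls to the size of the means, while the work is only of order $K$. Deep levels can therefore be made cheap. For an integer $n\ge8$ choose
$$M=\Big\lceil\frac{2\ln n}{3\ln(1/\theta)}\Big\rceil,\qquad n_m=\lceil n\theta^{3m/2}\rceil,\qquad K_m=\lceil\theta^{-m}\rceil. \tag{10}$$
The experiment is as follows.

1. Average $\rho+Qe$ over $n_v$ points drawn from $\Psi^2$.
2. For each $m<M$ draw $n_m$ new points from $\Psi^2$. At each point form the average $\bar a$ of $K_m$ copies of $\hat a_k$, and the average $\bar b$ of $K_m$ copies of $\hat b_m$. Average $-(m+1)\bar a\bar b$ over the points.
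3. Add the results of steps 1 and 2 to obtain $\hat X$. Repeat step 2 independently with $\tilde O=1$ and $Q=0$, and add 1, to obtain $\hat Z$.

The pure HF measure is
$$\overline O=c+\hat X/\hat Z. \tag{11}$$
Each variational point, block or move counts as one unit of work.

**Theorem.** *Assume (H1), (H2) and*
$$|1-z|\le\min(\delta,1)\,n^{-1/3},\qquad |\langle Q\rangle_f|\le n^{-1/3}. \tag{12}$$
*Then the expected work is at most $n_v+Cn$, and $\overline O-o=Y/\hat Z$, where*
$$\mathrm{Var}\,Y\le\frac{\sigma^2}{n_v}+C\,\frac{\delta^2\delta'^2}{n},\qquad |\mathbb EY|\le C'n^{-2/3}\ln n,\qquad \mathbb E(\hat Z-Z)^2\le\frac Cn. \tag{13}$$
*The constant $C'$ depends only on $\kappa$, $\theta$, $\tau$, $s$, $\|\rho\|$ and $|o-c|$.*

*Proof.* Put $Y=\hat X-(o-c)\hat Z$ and $\zeta=|1-z|$. By Eqs. (10) and (12), $z^{\pm i}\le C$ for $i\le M+2$. For $m<M$ we also have $n\theta^{3m/2}>1$, and so $\zeta\le\min(\delta,1)\,\theta^{m/2}$.

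We first bound the noise of a single copy. The first bound in Eq. (5) gives
$$\sup_R\mathbb E_R\hat a_k^2\le C(k+1)\delta^2,\qquad \sup_R\mathbb E_R\hat y_m^2\le C(m+1)^3\delta^2,$$
where the second inequality follows from the first by Minkowski's inequality. Hence $\langle\mathbb E_R\hat G_m^2\rangle_v\le C(m+1)^3\delta'^2$. The second bound in Eq. (5) then gives
$$\langle\mathbb E_R\hat b_m^2\rangle_v\le C(m+1)^4\delta'^2 .$$

Next we bound the means. Write
$$P^i(1-P)=(P^i-z^i\Pi)(1-P)+z^i(1-z)\Pi .$$
Using (H1) and $\|(1-P)1\|_\infty\le\delta$, we obtain
$$\|a_k\|_\infty\le C(\theta^k\delta+\zeta)\le C\theta^{m/2}\delta,$$
$$\|b_m\|\le C(\theta^j+\zeta)\|G_m\|\le C(m+1)^{3/2}\theta^{m/2}\delta'.$$

Given $R$, the averages $\bar a$ and $\bar b$ are independent. Therefore $\mathbb E\,\bar a\bar b=(a_k,b_m)$, and
$$\mathbb E(\bar a\bar b)^2\le\Big(\|a_k\|_\infty^2+\frac{\sup_R\mathbb E_R\hat a_k^2}{K_m}\Big)\Big(\|b_m\|^2+\frac{\langle\mathbb E_R\hat b_m^2\rangle_v}{K_m}\Big)\le C(m+1)^5\theta^{2m}\delta^2\delta'^2. \tag{14}$$
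Level $m$ thus contributes at most $C(m+1)^7\theta^{m/2}\delta^2\delta'^2/n$ to the variance of $\hat X$. This is summable in $m$. For $\hat Z$ the same argument holds with $1+\delta\le C$ in place of $\delta'$, so $\mathrm{Var}\,\hat Z\le C\delta^2/n$. Since $|o-c|\le\delta'$, the first bound in Eq. (13) follows.

Generation $i$ of a family has expected size $P^i1\le C$. One copy of $\hat a_k$ or $\hat b_m$ therefore costs at most $C(m+1)^2$ on average. Level $m$ costs at most $Cn(m+1)^2\theta^{m/2}$, which is again summable.

It remains to bound the bias. Let $u=\pi_M1$. By Eqs. (7) and (8), $\mathbb E\hat Z=(u,u)$ and
$$\mathbb EY=(u,(O-o)u)+2(u,AQ).$$
Write $u=tw+h$, where $h=(1-\Pi)u$. Eq. (6) and (H1) give
$$|t-1|=(1-z)^2\sum_{i<M}(i+1)z^i\le CM^2\zeta^2,\qquad \|h\|_\infty\le C(M+1)\theta^M\le Cn^{-2/3}\ln n .$$
By Eq. (2), the terms of $\mathbb EY$ that do not contain $h$ add up to $2t(E_0-E)Z\langle Q\rangle_f$. By Eq. (12) this is at most $Cn^{-2/3}/\tau$ in modulus. The other terms are at most $C'\|h\|_\infty$, because
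$$\|(O-o)g\|\le(s+|o-c|)\|g\|_\infty,\qquad \|AQ\|\le\|\rho\|+s .$$
This proves the second bound in Eq. (13). Finally, $(u,u)=t^2Z+\|h\|^2$ gives the third. ∎

The bias in Eq. (13) is negligible compared with $n^{-1/2}$, and $\hat Z\to Z$. Choosing $n_v:n$ to minimize the work, a standard error $\varepsilon$ is reached, as $\varepsilon\to0$, with
$$\text{work}\le\frac{(\sigma+C\delta\delta')^2}{Z^2\,\varepsilon^2}\,[1+o(1)]. \tag{15}$$
Here the standard error is that of $Y/Z$, which controls the confidence intervals of $\overline O$ through Chebyshev's inequality. No projection time and no logarithm appear in Eq. (15). The work $\sigma^2/\varepsilon^2$ is what Ref. [1] spends on a *biased* variational result, and $\sigma$ is of first order in the errors of $\Psi$ and $Q$. Removing the whole bias adds only the second-order term $C\delta\delta'$.

Neither $Z$ nor the term $|o-c|$ in $\delta'$ spoils this counting. Since $\Pi(1-P/z)=0$, summing (H1) in
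$$1-w=\sum_{m\ge0}(P/z)^m(1-P/z)1$$
gives $\|1-w\|_\infty\le C\delta$. Hence $1-Z=\|1-w\|^2\le C\delta^2$. From $Z(o-c)=(w,\rho-AQ)+(w,\tilde O(w-1))$ we also get
$$|o-c|\le Z^{-1/2}(\|\rho\|+Cs\delta)+|E-E_0|\,|\langle Q\rangle_f| .$$

For this measure the role of the auxiliary function is completely described. It has no effect on the limit, and it enters the variance bound only through $\sigma$ and $\|\rho\|$. Moreover $Y$ is affine in $Q$, so the best $Q$ in a linear family solves a least squares problem.

Conditions (12) can be met at negligible cost. Suppose $\Psi\ne\phi_0$, so that $\delta$ stays away from zero. Start families from $\Psi^2$ and sum $g=1$ or $g=Q$ over generation $k$. The mean is $z^k[Z\langle g\rangle_f+O(\theta^k)]$. With $\Lambda=\max(z,1/z)$, Eq. (4) bounds the second moment by $O(k\Lambda^{2k})$, and the work per family is $O(k\Lambda^k)$. Ratios of such sums give $z$ and $\langle Q\rangle_f$ to accuracy $\eta$ with work $O(\eta^{-2}k^2\Lambda^{5k})$, where $\theta^k\simeq\eta$.

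A first pass, from any $E$ and with $\eta=1/\ln n$, costs a power of $\ln n$ and makes $\Lambda\to1$. A second pass with $\eta=n^{-2/5}$ then costs $n^{4/5+o(1)}$. One updates $E$ and subtracts from $Q$ its estimated average. If both samples are enlarged by a factor $\ln n$, Eq. (12) holds with probability tending to one.

If $E=E_0$ is known, the truncation at $M$ can be dropped, as in Ref. [15]. Draw one point and one level $m$, with probability $p_m\propto\theta^{3m/2}$, and return
$$\rho+Qe-(m+1)\,\bar a\bar b/p_m .$$
Eq. (14) now holds for all $m$. This estimator has mean exactly $Z(o-c)$, finite variance and finite expected work. The same construction gives $Z$.

The constant $C$ need not depend on the number of particles. Suppose that $\delta\le1/30$, and that from every starting point the unweighted law of $X_\tau$ is within $1/30$ of $\Psi^2$ in $L^1$. Then $\|P-\Pi_0\|_\infty\le1/15$, where $\Pi_0g=\langle g\rangle_v$. On the set $|x|\ge1/3$, $|x-1|\ge1/3$, the resolvent
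$$(x-\Pi_0)^{-1}=\frac1x+\frac{\Pi_0}{x(x-1)}$$
has norm at most $15/2$, so the resolvent of $P$ has norm at most $15$. Hence $P$ has one simple eigenvalue within $1/3$ of $1$, necessarily $z$, and the rest of its spectrum lies in $|x|<1/3$. Cauchy's formula gives $\|P^m-z^m\Pi\|_\infty\le5\cdot3^{-m}$. So (H1) and (H2) hold with $\kappa=5$ and $\theta=1/2$.

We now apply the result to the fluid of Paziani *et al.* [17], which was used in Ref. [3]. It has $N$ spin one-half Fermions in a periodic box with a neutralizing background. The pair potential is $\mathrm{erf}(\mu r)/r$ with $0<\mu\le\infty$, and $\mu=\infty$ is Jellium. We take $\Psi=Se^{-J}$, where $S$ is a product of closed-shell plane wave determinants. The Jastrow exponent $J$ is a sum of periodic Lipschitz pair functions, smooth for $r\ne0$, with second derivatives $O(1/r)$. The local energy is in general unbounded at the nodes, and the nodal surface need not be smooth.

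**Proposition.** *For this fluid (H1) and (H2) hold for all $N$, $\mu$, $\tau$ and $E$.*

*Proof.* We have $-\frac12\nabla^2S=t_0S$ for a constant $t_0$, so $S$ is the Dirichlet ground state of its pocket. The walk is the Doob transform by $S$ of Brownian motion killed at the nodes, with the bounded drift $-\nabla J$ added. It never reaches a node or a coincidence point, and Girsanov's theorem gives $P=e^{-\tau A}$.

With $L=\frac12\nabla^2+\nabla\ln\Psi\cdot\nabla$, direct differentiation gives
$$E_L=V+t_0+\tfrac12|\nabla J|^2+LJ .$$
By Itô's formula, $\int_0^\tau LJ\,dt=J(X_\tau)-J(X_0)-\int_0^\tau\nabla J\cdot dB$. Since $V$ is bounded below, $W\le\mathrm{const}\cdot\exp\int_0^\tau\nabla J\cdot dB$. Since $\nabla J$ is bounded, (H2) follows.

For (H1) we use the criterion of Rosen, Davies and Simon [18]. Suppose that, as quadratic forms on the pocket, $-\ln S\le-\eta\nabla^2+\gamma(\eta)$ for all small $\eta>0$, with $\gamma$ decreasing and integrable at $0$. Then the Dirichlet heat kernel is at most $\mathrm{const}\cdot S(R)S(R')$ at each positive time.

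Here $S$ is a nonzero trigonometric polynomial, so $\ln|S|$ belongs to $L^p$ for every finite $p$. Take $p=6N$, twice the dimension. For $\psi$ vanishing outside the pocket, the inequalities of Hölder, Gagliardo–Nirenberg and Young give
$$\int\big|\ln|S|\big|\,\psi^2\le\mathrm{const}\cdot\|\psi\|_{H^1}^{1/2}\|\psi\|_{L^2}^{3/2}\le\eta\|\nabla\psi\|_{L^2}^2+\mathrm{const}\cdot\eta^{-1/3}\|\psi\|_{L^2}^2 .$$
So the criterion applies. As $V$ is bounded below and $J$ is bounded, the kernel of $e^{-\tau H}$ is at most $\mathrm{const}\cdot\Psi(R)\Psi(R')$.

It follows that $P$ is compact and maps $L^2(\Psi^2)$ boundedly into $L^\infty$. In particular $w=Pw/z$ is bounded. The pocket is connected, so the ground state is simple and has a gap $\Delta>0$. Writing
$$(P/z)^m-\Pi=(P/z)\,[(P/z)^{m-1}-\Pi]$$
gives (H1) with $\theta=e^{-\tau\Delta}$. ∎

A bin of the radial distribution function is $O=\sum_{i\ne j}\chi(\mathbf r_{ij})$. The sum runs over pairs of given spins, and $\chi$ is the normalized indicator of the bin. Let $\varphi$ be the periodic solution of $\nabla^2\varphi=\chi-\bar\chi$, where $\bar\chi$ is the mean of $\chi$ over the box. The function $Q=\sum_{i\ne j}\varphi(\mathbf r_{ij})$ is the periodic form of the choice in Refs. [2,3], and it satisfies our domain condition. It cancels the histogram in the residual:
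$$c+\rho=\sum_{i\ne j}\bar\chi-\nabla Q\cdot\nabla\ln\Psi+Qe .$$
For unlike spins the constant term is 1, the shift that had to be added separately in Ref. [3]. By the Theorem and the Proposition, every bin of the pure fixed-node radial distribution function is measured with the work (15), up to and including Jellium. The same holds for the one-body density matrix.

In conclusion, the HF route can be freed of the bias due to the trial and auxiliary functions without giving up the zero-variance principle and without the growing noise of forward walking. The correction that achieves this has a variance of fourth order. The result is analytical, and we report no simulation. The allocation (10) needs a lower bound on the gap and is not optimized. The parameter $\delta$ grows with the size of the system, and we make no claim about the thermodynamic limit. A bin of zero width has $s=\infty$, so the contact value is covered only through the first bin. We leave its direct measurement open.
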